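\documentclass{article}
\usepackage{amsmath,slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ps}{\slashed{p}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\ls}{\slashed{\ell}}
\newcommand{\rs}{\slashed{r}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}
\begin{center}
{\large\bf Thermal operator product expansion of quark bilinears\\
at next-to-leading order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\noindent{\bf Abstract}\\
We calculate to order $\al_s$ the Wilson coefficients of the twist-two quark
and gluon operators, of every spin, in the thermal correlation function of any
two bilinears of massless quarks. These include all operators with spin that
contribute up to dimension four. One pair of trace formulas covers all Dirac
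structures. With them we carry the $T^4$ term of the scalar and tensor spectral
functions at high frequency to order $\al_s^2$, and obtain the order $\al_s$
term, at zero three-momentum, to all powers of temperature over frequency.

\vspace{1cm}

The QCD sum rules \cite{SVZ} rest on Wilson's expansion \cite{Wilson} of a
product of currents into local operators. They were carried over to a heat bath
in ref.~\cite{Boch}. As the bath has a four-velocity $u^\mu$, operators with
spin acquire expectation values in it, and the quark and gluon parts of the
stress tensor enter at the same dimension as the usual condensates \cite{HKL}.

Mallik \cite{Mallik} found the coefficients of these operators for an arbitrary
pair of quark bilinears, up to dimension four and each at its lowest order. His
method treats the gluon field as a background. As he points out, it cannot give
the one-loop correction to the quark operators, although this correction is of
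the same order as the gluon term.

More is known in particular channels. For vector and axial currents the
twist-two coefficients are those of deep inelastic scattering \cite{BBDM}, now
known to three loops \cite{VVM}. The vector expansion in a medium has been
completed up to dimension six at leading order \cite{KGL}. The Lorentz scalar
operators keep their vacuum coefficients, known at dimension four to three loops
for scalar, pseudoscalar, vector and axial currents \cite{BHS}. For pairs of
these four currents there are also one-loop coefficients of the non-singlet
axial operators \cite{Bali}. Caron-Huot \cite{CH} derived the $\al_sT^4$ terms
of the vector and scalar spectral functions from the one-loop logarithms, and
the scalar result has been applied to the Higgs width \cite{GW}. In these two
channels the two-loop thermal correlator has also been computed directly at zero
three-momentum \cite{AA,BL}. We know of no one-loop result for the twist-two
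quark operators when a tensor current is involved, nor of a scalar or tensor
spectral function at order $\al_s^2T^4$.

Here we find the complete order $\al_s$ coefficients of the twist-two operators
for all pairs of bilinears and all spins. The results are
eqs.~(\ref{Cq})--(\ref{CgN}), and their consequences for the spectral functions
are eqs.~(\ref{rhoS})--(\ref{series}). The vector and axial channels, where we
add nothing new, serve as checks. We begin with the matching procedure.

Let $\psi$ and $\chi$ be two massless flavours and consider
\begin{equation}
\Pi(q)=i\int d^4x\,e^{iq\cdot x}\langle TJ_1(x)J_2(0)\rangle_T,\qquad
J_1=\bar\psi\G_1\chi,\quad J_2=\bar\chi\G_2\psi .
\end{equation}
The flavours may coincide.\footnote{Diagrams with the two currents on different
quark lines contribute to the operators (\ref{ops}) only beyond order $\al_s$,
since a single gluon cannot attach to a colour singlet loop.}
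Each $\G_i$ is a multiple of an antisymmetrised product of $n_i$
four-dimensional $\g$-matrices. The values $n_i=0,1,2,3,4$ give the scalar,
vector, tensor, axial and pseudoscalar currents. Following Broadhurst and Grozin
\cite{BG}, we treat them together in $D=4-2\ep$ dimensions by means of
\begin{equation}
\g^\al\G_i\g_\al=h_i\G_i,\qquad h_i=2(-1)^{n_i}(\nu_i-\ep),\qquad \nu_i=2-n_i .
\end{equation}
We write $\eta_i$ for $h_i$ at $\ep=0$, and $a_s=\al_s/4\pi$. In QCD the colour
factors are $C_F=4/3$ and $T_F=1/2$.

The twist-two operators of spin $N$ and dimension $N+2$ are the symmetric
traceless parts of
\begin{equation}
O_\psi=\bar\psi\g^{\mu_1}iD^{\mu_2}\cdots iD^{\mu_N}\psi,\qquad
O_g=-G^{a\mu_1\al}\,iD^{\mu_2}\cdots iD^{\mu_{N-1}}G^{a\mu_N}{}_{\al},
\label{ops}
\end{equation}
together with $O_\chi$. For $O_g$ the spin is even. The cases $N=1,2$ are the
quark number current and the parts $\Theta^f$, $\Theta^g$ of the stress tensor.
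Only symmetric traceless tensors have expectation values in an isotropic, parity
invariant medium, and $\bar\psi D_\mu\psi$ and $\bar\psi\sigma_{\mu\nu}D^\nu\psi$
are total derivatives for massless quarks. So $N=1,2$ exhaust the operators with
spin up to dimension four.

We contract the $N$ indices of each Wilson coefficient with a null vector $p$.
This gives a polynomial $C_i^{(N)}(p)$, from which the coefficient of the
traceless operator can be recovered uniquely. By isotropy the twist-two part of
the correlator is
\begin{equation}
\Pi=\sum_N\ \sum_{i=\psi,\chi,g}\langle O_i^{0\cdots0}\rangle_T
\int\frac{d\Omega_{\bf n}}{4\pi}\,C_i^{(N)}(p),\qquad p=(1,{\bf n}),
\label{avg}
\end{equation}
in the rest frame of the bath.

The sums $C_i=\sum_NC_i^{(N)}$ follow from forward scattering on a massless
parton of momentum $p$, averaged over spin and colour \cite{GLT}. The operators
(\ref{ops}) have matrix elements $2p^{\mu_1}\cdots p^{\mu_N}$ in their own parton
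states, those of higher twist have none, and all loop corrections to the matrix
elements are scaleless. Hence the bare $C_i$ is half the forward amplitude,
expanded in $p$. Terms independent of $p$ cancel in the sum of diagrams, and we
drop them throughout. It is enough to find $C_\psi$ and $C_g$, because $C_\chi$
follows from $C_\psi$ by $\G_1\leftrightarrow\G_2$, $q\to-q$.

For any matrices $M,M'$ we write
\[
(M|M')=\tfrac14\tr(M\G_1M'\G_2),\qquad H=(\g^\al|\g_\al),
\]
where a vector inside the bracket stands for its slashed form. With $\bar y=1-y$,
let
\[
r=q+p,\quad \ell=q+yp,\quad t_y=\frac{(p|\ell)}{\ell^2},\quad
\la_y=\ln\frac{\mu^2}{-\ell^2},\quad L_y=\frac{e^{\ep\la_y}}{1-2\ep},\quad
\kappa=\frac{1-\ep}{\ep}.
\]
We shall use $\kappa L_y=1/\ep+1+\la_y+O(\ep)$. With the measure
$\int_k=(\mu^2e^{\g_E})^\ep\int d^Dk/(i\pi^{D/2})$, the standard massless
integrals that we need are
\begin{gather}
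\int_k\frac{k^\mu}{k^2(k-\ell)^2}=\frac{L_y\ell^\mu}{2\ep},\qquad
\int_k\frac{(k+\ell)^\mu}{k^4(k+\ell)^2}=-\kappa L_y\frac{\ell^\mu}{\ell^2},
\nonumber\\
\int_k\frac{k^\mu(k+\ell)^\nu}{k^4(k+\ell)^2}
=L_y\Big(\frac{g^{\mu\nu}}{4\ep}-\frac{\ell^\mu\ell^\nu}{2\ell^2}\Big),\qquad
\int_k\frac{k^\mu(k+\ell)^\nu}{k^4(k+\ell)^4}
=\frac{g^{\mu\nu}}{2\ell^2}-\frac{\ell^\mu\ell^\nu}{\ell^4}+O(\ep).
\label{ints}
\end{gather}
A factor $1+O(\ep^2)$ is omitted, since only simple poles will occur. Because
$p^2=0$, we have $1/[k^2(k-p)^2]=\int_0^1dy/(k-yp)^4$. Defining
$I[f]=\int_kf/[k^2(k-p)^2(k+q)^2]$, we then get, for any bilinear form $F$ and
any number $\xi$,
\begin{equation}
I[F(k-\xi p,k+q)]=\int_0^1dy\,L_y\Big\{\frac{F(\g^\al,\g_\al)}{4\ep}
-\frac{F(\ell,\ell)}{2\ell^2}-(y-\xi)\kappa\frac{F(p,\ell)}{\ell^2}\Big\}.
\label{master}
\end{equation}

We take the quark operators first. In the Feynman gauge
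\[
C_\psi^{\rm bare}=-t_1-a_sC_F(\Sigma+V_1+V_2+V_b),
\]
the corrections being the self-energy, the two vertex diagrams and the box. The
first integral in (\ref{ints}) gives $\Sigma=-\kappa L_1t_1$. The correction to
the vertex $\G_1$ is
\[
V_1=\frac{I[F(k,k+q)]}{r^2},\qquad
F(k,k')=\tfrac14\tr(\ps\g^\al\ks\G_1\ks'\g_\al\rs\G_2).
\]
The three values of $F$ that enter (\ref{master}) are
\begin{align*}
F(\g^\beta,\g_\beta)&=h_1^2\,(p|r),\\
F(\ell,\ell)&=\tfrac14h_1\big[\ell^2\,\tr(\ps\qs\G_1\G_2)
+\bar y\,\tr(\ps\qs\G_1\qs\ps\G_2)\big],\\
F(p,\ell)&=2\,(p\,|\,\qs\ps\qs)=2r^2\ell^2(t_y-t_1)/\bar y .
\end{align*}
The second uses $\g^\al\ls\G_1\ls\g_\al=h_1\ls\G_1\ls$, $\ps\ls=\ps\qs$ and
$\ls\rs=\ell^2+\bar y\qs\ps$. The third uses $\ps\g^\al\ps=2p^\al\ps$ and
$\bar y\,\qs\ps\qs=r^2\ls-\ell^2\rs$. The diagram $V_2$ is the mirror image, with
$h_2$ for $h_1$ and with $\ps$, $\qs$ interchanged in $F(\ell,\ell)$. Thus
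\begin{equation}
V_1+V_2=\int_0^1dy\Big\{\frac{h_1^2+h_2^2}{4\ep}L_yt_1
-\frac{4y}{\bar y}\kappa L_y(t_y-t_1)
+\frac1{r^2}\Big(X+\frac{\bar yY}{\ell^2}\Big)\Big\},
\end{equation}
where
\begin{align}
X&=-\tfrac18\tr\big[(\eta_1\ps\qs+\eta_2\qs\ps)\G_1\G_2\big],\nonumber\\
Y&=-\tfrac18\tr\big[\eta_1\ps\qs\G_1\qs\ps\G_2+\eta_2\qs\ps\G_1\ps\qs\G_2\big].
\end{align}

The box has numerator $(2-D)(\ks\ps\ks\,|\,k+q)$ and denominator
$k^4(k-p)^2(k+q)^2$. In the identity
\begin{equation}
\ks\ps\ks=k^2(\ks-\ps)-(k-p)^2\ks
\label{kpk}
\end{equation}
the last term leads to an integral independent of $p$. So
$V_b=(2-D)I[(k-p\,|\,k+q)]$, and (\ref{master}) gives
\begin{equation}
V_b=\int_0^1dy\Big\{-2\bar y\Big(\frac1\ep+\la_y\Big)t_y
+\frac{(\ell|\ell)}{\ell^2}-\frac{H\la_y}2\Big\}.
\end{equation}

The residue of the pole in $\Sigma+V_1+V_2+V_b$ is
\[
(\nu_1^2+\nu_2^2-2)\,t_1-2\int_0^1dy\,\frac{1+y^2}{\bar y}(t_y-t_1).
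\]
The first term is removed by the renormalisation of the currents. The second
contains the quark splitting function and is removed by that of $O_\psi$. We use
the $\overline{\rm MS}$ scheme for both. The finite part of $h^2L_y/4\ep$ is
$\nu^2\la_y+2\nu(\nu-1)$. The axial and pseudoscalar currents need in addition the
finite factors $1-4C_Fa_s$ and $1-8C_Fa_s$, which restore chiral symmetry
\cite{Larin}. These replace $\nu$ by $|\nu|$. Putting
\[
\sigma=\nu_1^2+\nu_2^2,\qquad \delta=2\sum_{i=1,2}|\nu_i|(|\nu_i|-1),
\]
we arrive at
\begin{align}
C_\psi=-t_1-a_sC_F\int_0^1dy\Big\{&(\sigma\la_y+\delta-1-\la_1)\,t_1
-\frac{4y}{\bar y}(1+\la_y)(t_y-t_1)-2\bar y\la_yt_y\nonumber\\
&+\frac{(\ell|\ell)}{\ell^2}-\frac{H\la_y}{2}
+\frac1{r^2}\Big(X+\frac{\bar yY}{\ell^2}\Big)\Big\}.
\label{Cq}
\end{align}
All traces here are four-dimensional.

Now we come to the gluon operators. With $S(k)=\ks/k^2$ and the polarisation
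average $-g^{\al\beta}/(D-2)$,
\[
C_g^{\rm bare}=\frac{2a_sT_F}{D-2}\sum_{p\to\pm p}(K_1+K_2+K_\times).
\]
In $K_1$ and $K_2$ both gluons attach to one quark line. By (\ref{kpk}) and
(\ref{ints}),
\begin{equation}
K_1=\int_k\big(S(k)\g^\al S(k-p)\g_\al S(k)\,\big|\,S(k+q)\big)
=(D-2)\int_0^1dy\,\kappa L_y\frac{(p|\ell)}{\ell^2}.
\label{K1}
\end{equation}
After $p\to-p$, $K_2$ is the same expression with $(\ell|p)$ in place of
$(p|\ell)$. The crossed diagram is
\[
K_\times=\int_k\big(S(k-p)\g_\al S(k)\,\big|\,S(k+q)\g^\al S(k+q-p)\big).
\]
We combine the two denominators on each line, which is the momentum space form of
the light-cone expansion of the propagator \cite{BB}. With $k_1=k-yp$ and
$k_2=k+q-zp$, the two entries of the bracket become
\begin{align*}
&\int_0^1dy\Big\{-\partial_\al S(k_1)
+\frac{W_\al(k_1)+(2y-1)U_\al(k_1)-2y\bar y\,p_\al\ps}{k_1^4}\Big\},\\
&\int_0^1dz\Big\{-\partial^\al S(k_2)
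+\frac{-W^\al(k_2)+(2z-1)U^\al(k_2)-2z\bar z\,p^\al\ps}{k_2^4}\Big\},
\end{align*}
where $U_\al(k)$ and $W_\al(k)$ are $\frac12(\ks\g_\al\ps\pm\ps\g_\al\ks)$, with
the upper sign for $U$. In this diagram we set $\ell=k_2-k_1=q+vp$, $v=y-z$.

There are three kinds of terms. The product of the two derivatives is integrated
by parts, using $\partial^2S=-2(D-2)\ks/k^4$, and gives
\begin{equation}
(D-2)L_v\Big[\frac H{2\ep}-\frac{(\ell|\ell)}{\ell^2}\Big].
\label{x1}
\end{equation}
In the terms with one derivative, integration by parts produces the divergence of
the fraction on the other line. We have $\partial^\al(W_\al/k^4)=0$ and
$\partial^\al(U_\al/k^4)=(D-4)\ps/k^4$, while $p\cdot\partial=-d/dy$ on functions of
$k_1$. After a partial integration in $y$, the divergence on the first line is
therefore $(D-2)(2y-1)\ps/k_1^4$, and likewise on the second. These terms give
\begin{equation}
(D-2)\kappa L_v\,\frac{(2z-1)(\ell|p)-(2y-1)(p|\ell)}{\ell^2}.
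\label{x2}
\end{equation}

The product of the two fractions is finite and can be taken in four dimensions.
Since $p^\al U_\al=p^\al W_\al=0$, the terms with $p_\al\ps$ drop out and only
transverse directions contribute to the sum over $\al$. The terms with one $U$ and
one $W$ are odd under $(y,z,p)\to(\bar y,\bar z,-p)$, so they cancel in the sum
over $\pm p$. For a transverse vector $e$, duality gives
$e\cdot W=\pm i\g_5\,\tilde e\cdot U$, where $\tilde e$ is $e$ turned through a right
angle. Moving $\g_5$ through $\G_1$, we get
$(W_\al|W^\al)=(-1)^{n_1}(U_\al|U^\al)$. Finally, from
$U_\al(k)=k_\al\ps+p_\al\ks-k\cdot p\,\g_\al$ and the last integral in
(\ref{ints}), the product is
\begin{equation}
\big[(2y-1)(2z-1)-(-1)^{n_1}\big]\Big[\frac{(p|p)}{\ell^2}-\frac Z{\ell^4}\Big],
\label{x3}
\end{equation}
with
\[
Z=q^2(p|p)-p\cdot q\,[(p|q)+(q|p)]+(p\cdot q)^2H .
\]

At fixed $v$ the remaining parameter runs over an interval of length $1-|v|$. On
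it $2y-1$, $2z-1$ and their product have the mean values $v$, $-v$ and
$(1-|v|)^2/3-v^2$. The range $v<0$ is the image of $v>0$ under $p\to-p$. We add
(\ref{K1})--(\ref{x3}) and rename $v$ as $y$. The pole is proportional to the
splitting function $1-2y\bar y$ and is removed by the mixing of $O_\psi$ and
$O_\chi$ with $O_g$. This leaves
\begin{align}
C_g=2a_sT_F\sum_{p\to\pm p}\int_0^1dy\Big\{&(1-2y\bar y)(1+\la_y)
\frac{(p|\ell)+(\ell|p)}{\ell^2}
+\bar y\Big[H\la_y-\frac{2(\ell|\ell)}{\ell^2}\Big]\nonumber\\
&+\bar y\Big[\frac{\bar y^2}3-y^2-(-1)^{n_1}\Big]
\Big[\frac{(p|p)}{\ell^2}-\frac Z{\ell^4}\Big]\Big\}.
\label{Cg}
\end{align}
It vanishes unless $n_1=n_2$.

To extract a definite spin, put $w=-2p\cdot q/q^2$ and $\la=\ln(\mu^2/Q^2)$, with
$Q^2=-q^2$. Then $\ell^2=q^2(1-yw)$ and $\la_y=\la-\ln(1-yw)$. The traces of degree
$N$ in $p$ are
\[
A=\frac{w^{N-1}(p|q)}{q^2},\quad A'=\frac{w^{N-1}(q|p)}{q^2},\quad
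B=\frac{w^{N-2}(p|p)}{q^2},\quad R=\frac{w^N(q|q)}{q^2},
\]
with $B$ absent for $N=1$. Let $S_N=\sum_{j\le N}1/j$ and
$S_N^{(2)}=\sum_{j\le N}1/j^2$. The part of $\la_yt_y$ of degree $N$ is
$y^{N-1}[(\la+S_{N-1})A+(\la+S_{N-2})B]$. The integrals over $y$ follow from
$\int_0^1dy\,(y^i-y^j)/\bar y=S_j-S_i$ and
$\sum_{j\le M}S_j/j=\frac12(S_M^2+S_M^{(2)})$. We obtain
\begin{align}
C_\psi^{(N)}=-(A+B)-a_sC_F\Big\{&F_{N,N-1}A+F_{N,N-2}B+\frac{A+A'+B+R}{N+1}
-\frac{w^NH}{2N(N+1)}\nonumber\\
&+\frac{w^{N-1}X}{q^2}+\frac{N-1}N\,\frac{w^{N-2}Y}{q^4}\Big\},
\label{CqN}
\end{align}
where $\g_N=4S_N-3-2/[N(N+1)]$ and
\[
F_{N,M}=(\g_N+\sigma-2)\la+(\g_N+2)S_M-2S_M^2-2S_M^{(2)}+4S_N-5
+\frac{(\sigma-4)M}{M+1}+\delta .
\]
For even $N$ the gluon coefficient is
\begin{align}
C_g^{(N)}=4a_sT_F\Big\{&P_N\big[(1+\la+S_{N-1})(A+A')+2(1+\la+S_{N-2})B\big]
\nonumber\\
&+\frac{w^NH-2N(A+A'+B+R)}{N(N+1)(N+2)}\nonumber\\
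&+\phi_N\Big[\frac{A+A'}2+\frac{N-2}{N-1}B+\frac{w^NH}4\Big]\Big\}.
\label{CgN}
\end{align}
Here $P_N=(N^2+N+2)/[N(N+1)(N+2)]$, while $\phi_N=2/(N+2)$ for even $n_1$ and
$\phi_N=-4/[N(N+2)]$ for odd $n_1$.

For two vector currents, the coefficients of $p^\mu p^\nu$ and $q^\mu q^\nu$ in
(\ref{CqN}) and (\ref{CgN}) give the moments of the structure functions. At
$\la=0$, and in units of $a_s$ per flavour, they reduce to
\begin{gather*}
C_{2,q}=C_F\Big[2S_N^2-2S_N^{(2)}+\Big(3-\frac2{N(N+1)}\Big)S_N-9+\frac3N
+\frac4{N+1}+\frac2{N^2}\Big],\\
C_{2,g}=-4T_F\Big[P_NS_N+\frac{N^3-4N^2-N-2}{N^2(N+1)(N+2)}\Big],\\
C_{L,q}=\frac{4C_F}{N+1},\qquad C_{L,g}=\frac{16T_F}{(N+1)(N+2)},
\end{gather*}
which are the known results \cite{BBDM}. For one vector and one axial current,
$N=1$ gives the factor $1-3C_Fa_s$ of the Gross--Llewellyn Smith sum rule. The
same term in the scalar--tensor correlator, present at non-zero chemical
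potential, is corrected by the factor $1+C_Fa_s(1+2\la)$.

We now write out dimension four for $n_1=n_2$. Let $e_f=\langle\Theta^{f\,00}\rangle_T$,
averaged over $\psi$ and $\chi$, and $e_g=\langle\Theta^{g\,00}\rangle_T$. Then
\begin{equation}
\Pi^{(2)}=-2\big[(\tau+a_sc_f)\,e_f+a_sc_g\,e_g\big],\qquad \tau=A+B,
\label{dim4}
\end{equation}
with $N=2$ and with the average (\ref{avg}) understood, that is,
$p^\mu p^\nu\to(4u^\mu u^\nu-g^{\mu\nu})/3$. In the three kinds of channel we find
\begin{align}
S,P:&\quad c_f=\tfrac13C_F(26\la+25)\tau,&
c_g&=-T_F(\tfrac43\la+1)\tau,\label{cS}\\
V,A:&\quad c_f=\tfrac13C_F\big[(8\la+1)\tau-4\tau_L\big],&
c_g&=-T_F\big[(\tfrac43\la+1)\tau+\tfrac43\tau_L\big],\label{cV}\\
T:&\quad c_f=\tfrac13C_F(2\la\tau+A+4B+R),&
c_g&=-T_F(\tfrac43\la\tau+3A+B-\tfrac13R),\label{cT}
\end{align}
where $\tau_L=\frac12w^2(g^{\mu\nu}-q^\mu q^\nu/q^2)$. The gluon term in (\ref{cV})
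agrees with ref.~\cite{Mallik}, once the scale used there is identified with
$e^{\g_E}\mu$.

With $\om=u\cdot q$, the scalar channel has $\tau=-2(4\om^2-q^2)/(3q^4)$. In the
tensor channel $H=0$, and the averages are
\[
A=-\frac{8\om(u|q)-2(q|q)}{3q^4},\qquad B=\frac{4(u|u)}{3q^2},\qquad
R=\frac{4(4\om^2-q^2)(q|q)}{3q^6}.
\]
For $\G_1=\sigma^{\mu\nu}$ and $\G_2=\sigma^{\al\beta}$ the trace is
\[
(k|k')=-2\big(s^{\mu\al}g^{\nu\beta}+s^{\nu\beta}g^{\mu\al}
-s^{\mu\beta}g^{\nu\al}-s^{\nu\al}g^{\mu\beta}\big),
\]
$s^{\mu\nu}$ being the symmetric traceless part of $k^\mu k'^\nu$. At ${\bf q}=0$,
with both matrices equal to $\sigma^{12}$ or both to $\sigma^{03}$, this gives
\begin{equation}
\tau=-\frac2{3\om^2},\qquad c_f=\tfrac13C_F(2\la-11)\tau,\qquad
c_g=-T_F(\tfrac43\la+9)\tau .
\label{cT0}
\end{equation}

The scalar constants admit an independent test, since the theory is conformal to
this order. Take the correlator of (\ref{dim4}), as an operator relation, with the
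total stress tensor. This weights $\Theta^g$ relative to $\Theta^f$ by $2C_F/T_F$,
the ratio of their free two-point functions, and the result is fixed by a Ward
identity \cite{Cardy}. For a scalar of dimension $\Delta$ the stress tensor
enters as $\Delta\,x^2x_\mu x_\nu\Theta^{\mu\nu}$ relative to the unit operator. In
momentum space this is proportional to $\G(\Delta+1)\G(5-\Delta)$ times the vacuum
spectral density. The latter carries the factor $1+17C_Fa_s$ \cite{Chet}, and
$\Delta=3-6C_Fa_s$, so the product is corrected by $1+12C_Fa_s$. For the vector
current the identity fixes $C_2-C_L/4$,\footnote{The weight follows from free
fields. A Dirac field has $C_2=1$, $C_L=0$. A complex scalar has $C_2=C_L=1$; its
stress tensor and current correlators are smaller by factors of 3 and 4.}
and the correction is the vacuum factor $1+3C_Fa_s$. The correction to the weight
of $\Theta^f$ is common to both channels, so the two results must differ by
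$9C_Fa_s$. Indeed, (\ref{cS}) gives $\frac{25}3-2=\frac{19}3$ and (\ref{cV}) gives
$-\frac83$, in units of $C_Fa_s$ at $\la=0$.

We turn to the spectral function $\rho={\rm Im}\,\Pi$ at large timelike $q$. As in
ref.~\cite{CH}, we assume that it has an asymptotic expansion in powers and
logarithms, so that the operator expansion may be continued term by term. Only
the logarithms contribute. At $\mu^2=q^2$ we have $\la=i\pi$, and through order
$a_s^2$ the imaginary part is $\pi\,\partial\Pi/\partial\la$ at $\la=0$. The
renormalisation group fixes this derivative at two loops in terms of the one-loop
constants just found.

Take QCD with $n_f$ massless flavours at zero chemical potential, and let a dot
denote $d/d\ln\mu^2$. Then $\dot a_s=-\beta_0a_s^2$ with $\beta_0=11-2n_f/3$, and
$\dot J=\g_JJ$ with \cite{Tarrach,BG}
\[
\g_S=4a_s+\Big(\frac{202}3-\frac{20n_f}9\Big)a_s^2,\qquad
\g_T=-\frac43a_s-\Big(\frac{362}9-\frac{52n_f}{27}\Big)a_s^2 .
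\]
The two parts of the stress tensor obey $\dot e_g=-n_f\dot e_f$ and \cite{LNRV}
\[
\dot e_f=-\Big[\frac{32}9a_s+\Big(\frac{11744}{243}-\frac{416n_f}{81}\Big)a_s^2\Big]e_f
+\Big[\frac23a_s+\frac{611}{81}a_s^2\Big]e_g .
\]
Contact terms do not involve operators of dimension four, so
$\dot\Pi^{(2)}=2\g_J\Pi^{(2)}$. Solving this for the derivative with respect to
$\la$, we get, through order $a_s^2$,
\begin{align}
\rho^{(2)}=-2\pi\Big\{&2\g_J\tau e_f+(2\g_J+\beta_0a_s)\,a_s(c_fe_f+c_ge_g)\nonumber\\
&-\big[\tau+a_s(c_f-n_fc_g)\big]\dot e_f\Big\},
\label{rho}
\end{align}
where $c_{f,g}$ are taken at $\la=0$ and everything is renormalised at $\mu^2=q^2$.
Inserting (\ref{cS}), we have in the scalar and pseudoscalar channels
\begin{equation}
\rho_S^{(2)}=\frac{\al_s(4\om^2-q^2)}{3q^4}
\Big\{\Big[\frac{104}9+\Big(\frac{105368}{243}-\frac{1232n_f}{81}\Big)a_s\Big]e_f
-\Big[\frac23+\frac{3961}{162}a_s\Big]e_g\Big\}.
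\label{rhoS}
\end{equation}
Its leading term is that of ref.~\cite{CH}. The tensor channel follows for any
${\bf q}$ from (\ref{cT}) and (\ref{rho}). At ${\bf q}=0$, by (\ref{cT0}),
\begin{equation}
\rho_T^{(2)}=\frac{\al_s}{3\om^2}
\Big\{\Big[\frac89-\Big(\frac{21928}{243}-\frac{1456n_f}{81}\Big)a_s\Big]e_f
-\Big[\frac23+\frac{6769}{162}a_s\Big]e_g\Big\}.
\label{rhoT}
\end{equation}
The only other operator at this dimension is $\al_sG^2$. Its logarithm costs a
further $\al_s$, and by the trace anomaly its thermal part is of order
$\al_s^2T^4$ at weak coupling. Hence (\ref{rhoS}) and (\ref{rhoT}) are the complete
$T^4$ terms through order $\al_s^2$.

At order $\al_s$ we can go to all powers of $T/\om$. An operator with $j$ fields
first acquires a logarithm at order $g^j$, so only $j=2$ matters, with its average
taken in the ideal gas. That average vanishes except at twist two, where for even
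$N$
\[
\langle O_\psi^{0\cdots0}\rangle_T=2N_c(1-2^{-N-1})\,\theta_N,\qquad
\langle O_g^{0\cdots0}\rangle_T=(N_c^2-1)\,\theta_N,
\]
with $\theta_N=(N+1)!\,\zeta(N+2)T^{N+2}/\pi^2$. For $\G_1=\G_2$ the logarithms in
(\ref{CqN}) and (\ref{CgN}) all multiply $A+B$. At ${\bf q}=0$ its average is
$-(2/\om)^{N-2}[2(u|u)+H]/(3\om^2)$. The same trace occurs in the free vacuum
spectral function, $\rho_0=N_c\om^2[2(u|u)+H]/(48\pi)$. The thermal part of $\rho$
therefore has the asymptotic series
\begin{align}
\frac{\delta\rho}{\rho_0}\sim\frac{\al_sC_F}\pi\sum_{N=2,4,\dots}
&(N+1)!\,\zeta(N+2)\Big(\frac{2T}\om\Big)^{N+2}\nonumber\\
&\times\big[(1-2^{-N-1})(\g_N+2\nu^2-2)-2P_N\big],
\label{series}
\end{align}
in which the channel enters only through $\nu^2=4,1,0$ for $S,V,T$. For the vector
current the first term is $16\pi^3\al_sC_FT^4/(9\om^4)$, in agreement with
refs.~\cite{CH,AA}.

Let us finally note what these results mean for the sum rules. In every channel
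the operators with spin up to dimension four now have coefficients complete to
order $\al_s$, and they involve no new condensate. The correction matters most for
the tensor current. In the ideal gas the two leading terms in the braces of
(\ref{rhoT}) are $14\pi^2T^4/45$ and $-16\pi^2T^4/45$, and nearly cancel, whereas
for three flavours the two explicit next-order terms are large and of the same
sign. A numerical value at weak coupling also requires $e_f$ and $e_g$ to order
$\al_s$, which we have not calculated. From dimension five on, operators of higher
twist appear as well; they and the quark mass corrections are not treated here.

\begin{thebibliography}{99}
\bibitem{SVZ} M.A. Shifman, A.I. Vainshtein and V.I. Zakharov, Nucl. Phys. B147 (1979) 385.
\bibitem{Wilson} K.G. Wilson, Phys. Rev. 179 (1969) 1499.
\bibitem{Boch} A.I. Bochkarev and M.E. Shaposhnikov, Nucl. Phys. B268 (1986) 220.
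\bibitem{HKL} T. Hatsuda, Y. Koike and S.H. Lee, Nucl. Phys. B394 (1993) 221.
\bibitem{Mallik} S. Mallik, {\it Operator product expansion at finite temperature},
BUTP-97/26, Phys. Lett. B416 (1998) 373.
\bibitem{BBDM} W.A. Bardeen, A.J. Buras, D.W. Duke and T. Muta, Phys. Rev. D18 (1978) 3998.
The moments are collected in J. Bl\"umlein, arXiv:1208.6087, eqs.~(8.2)--(8.4).
\bibitem{VVM} J.A.M. Vermaseren, A. Vogt and S. Moch, Nucl. Phys. B724 (2005) 3.
\bibitem{KGL} H. Kim, P. Gubler and S.H. Lee, arXiv:1703.04848.
\bibitem{BHS} R. Br\"user, A.H. Hoang and M. Stahlhofen, arXiv:2408.03989.
\bibitem{Bali} G.S. Bali et al., Phys. Rev. D98 (2018) 094507.
\bibitem{CH} S. Caron-Huot, Phys. Rev. D79 (2009) 125009, arXiv:0903.3958.
\bibitem{GW} J. Ghiglieri and U.A. Wiedemann, arXiv:1901.04503.
\bibitem{AA} R. Baier, B. Pire and D. Schiff, Phys. Rev. D38 (1988) 2814;
T. Altherr and P. Aurenche, Z. Phys. C45 (1989) 99.
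\bibitem{BL} Y. Burnier and M. Laine, JHEP 11 (2013) 012.
\bibitem{BG} D.J. Broadhurst and A.G. Grozin, Phys. Rev. D52 (1995) 4082.
\bibitem{GLT} S.G. Gorishny, S.A. Larin and F.V. Tkachov, Phys. Lett. B124 (1983) 217.
\bibitem{Larin} S.A. Larin, Phys. Lett. B303 (1993) 113.
\bibitem{BB} I.I. Balitsky and V.M. Braun, Nucl. Phys. B311 (1989) 541.
\bibitem{Cardy} J.L. Cardy, Nucl. Phys. B290 (1987) 355;
H. Osborn and A. Petkou, Ann. Phys. 231 (1994) 311.
\bibitem{Chet} K.G. Chetyrkin, Phys. Lett. B390 (1997) 309, and references therein.
\bibitem{Tarrach} R. Tarrach, Nucl. Phys. B183 (1981) 384.
\bibitem{LNRV} S.A. Larin, P. Nogueira, T. van Ritbergen and J.A.M. Vermaseren,
Nucl. Phys. B492 (1997) 338.
\end{thebibliography}
\end{document}
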